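\documentclass[10pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[2]{\medskip\noindent{\bf $\bullet$ Step #1: }{\it #2.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{\bf The Flux Phase Conjecture at Arbitrary Density.\\ The case of weakly coupled chains.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider free fermions on the square lattice, in a magnetic field which is chosen plaquette by plaquette so as to minimize their ground state energy. The flux phase conjecture predicts that the best field is uniform and carries one flux quantum per particle. Lieb proved this at half filling. We prove it at every other density $\nu$, when the ratio $t$ of the two hopping amplitudes lies below a threshold which is locally uniform in $\nu$ and independent of the volume.

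On a large torus with an integer number of particles per row, the flux of any minimizer is exactly $2\pi\nu$ in all plaquettes, or exactly $-2\pi\nu$ in all plaquettes. We also bound from below the cost of any deviation, and we identify the thermodynamic limit for rational and irrational densities. The proof measures the energy relative to a Fermi sea which follows the magnetic field. The isotropic case $t=1$ is not covered.
\end{abstract}

\section{Introduction}
A spinless fermion hopping on the square lattice in a static magnetic field is described by the operator
\begin{equation}\label{T}
T=-(S+S^*)-t(V+V^*).
\end{equation}
Here $S$ and $V$ are the horizontal and vertical shifts, multiplied by an arbitrary phase on each bond, and $t>0$. The phases around a plaquette add up to its flux $\theta$. The ground state energy of $N$ fermions is the sum of the $N$ lowest eigenvalues of $T$. The \emph{flux phase problem} is to minimize this sum over all the phases.

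For one particle, the diamagnetic inequality gives $\theta\equiv0$. At a positive density $\nu$, the Pauli principle changes the answer. Following the work of Affleck and Marston \cite{AM} on the half-filled band, Hasegawa, Lederer, Rice and Wiegmann \cite{HLRW} proposed in 1989 that the optimal flux is
\begin{equation}\label{conj}
\theta\equiv\pm2\pi\nu .
\end{equation}
Numerical and semiclassical computations support \eqref{conj}, also on anisotropic lattices \cite{HHKM,RB}. They compare uniform fields, or a few periodic ones.

The rigorous theory has centered on $\nu=1/2$. Lieb and Loss \cite{LL} treated several special planar graphs. Lieb \cite{Lieb} then proved \eqref{conj} for $\nu=1/2$ and all $t$ by reflection positivity, even with a Hubbard interaction. His argument was extended in \cite{MN}, and it is combined with chessboard estimates in recent work on $\Z_2$ gauge fields \cite{GP,BGP}. The reflection contains a particle-hole transformation, which ties the method to half filling. Other densities have been treated on a single ring \cite{LL,Nak}, where the field reduces to one number. In two dimensions we know of no published proof of \eqref{conj} for any $\nu\notin\{0,1/2,1\}$ and any $t>0$. The quarter-filled band was singled out by Lieb in \cite{LiebOP}.

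In this paper we prove \eqref{conj} for \emph{every} density, when $t$ is small enough. The competing fields are completely arbitrary, and the conclusion is exact for each such $t$. Our threshold for $t$ is very small, and it degenerates as $\nu$ approaches $0$, $1/2$ or $1$. We therefore do not reach the isotropic lattice, for which the conjecture was first stated.

The physical mechanism is the Peierls instability, as pointed out by Kohmoto and Hatsugai \cite{KH}. For $t=0$ each row is a metallic chain with Fermi points $\pm\pi\nu$. In the flux $2\pi\nu$, a hop to the next chain sends one Fermi point onto the other, and a gap of order $t$ opens. This gains an energy of order $t^2|\log t|$ per site. But the same leading gain is obtained if the sign of the flux changes from row to row, or if the flux is modulated over distances $1/t$. Moreover, an asymptotic expansion of the energy per site can never exclude a small density of defects. What is needed is an inequality which becomes an equality for the fields \eqref{conj}.

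\medskip

Our starting point is the method by which Hainzl, Lewin and Solovej \cite{HLS} identified the Hartree-Fock vacuum of no-photon QED. They first construct a translation-invariant, self-consistent Dirac sea, and then measure the energy of any other state relative to it. Let $H$ be the mean-field operator of the sea, and write a projector as $P=(1-\Gamma)/2$. The one-body part of the relative energy is a weighted square:
\begin{equation}\label{HLS}
\Tr|H|-\Tr(H\Gamma)=\tfrac12\Tr\big(|H|\,(\Gamma-\sgn H)^2\big).
\end{equation}
By Kato's inequality this square dominates the exchange term, an argument which goes back to \cite{CIL,BBHS}. Hence the sea is the global minimizer, and translation invariance is not broken.

The flux phase problem has a similar structure. Optimizing the phases at fixed $P$ leaves a weighted sum of the terms $-|P(z,z')|$ over the bonds, which is concave like an exchange energy. However, the minimizer is now very degenerate. Each row of plaquettes has a free phase and there are two possible signs, so a state of low energy need not be close to any fixed sea. We therefore let the sea follow the field. Let $H$ be $T$ minus the Fermi level. If $E$ is \emph{any} positive invertible operator and $G$ solves $EG+GE=2H$, then \eqref{HLS} extends to
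\begin{equation}\label{rel}
\tfrac12\Tr(E+HG)-\Tr(H\Gamma)=\tfrac12\Tr\big(E\,(\Gamma-G)^2\big).
\end{equation}
We construct $E$ as one convergent sum over lattice paths, which makes sense in every field and equals $|H|$ in the fields \eqref{conj}. The main part of $\Tr(E+HG)$ is a quadratic form in the bond variables. It is controlled by a one-body inequality, which plays the role of Kato's and selects the flux in each row up to its sign. The right side of \eqref{rel} then forces neighbouring rows to choose the same sign. All other terms are small multiples of the density of defects, except for one linear term, which is removed by adjusting the chemical potential.

Section \ref{results} contains the definitions and the statements. All proofs are collected in Section \ref{proofs}.

\section{Model and main results}\label{results}
\subsection{The energy on the torus}
A \emph{field} on $\Z^2$, or on the torus $\bT_L=(\Z/L\Z)^2$ with $L\ge2$, is a pair of operators
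$$(S\psi)(z)=u_1(z)\psi(z+\be_1),\qquad (V\psi)(z)=u_2(z)\psi(z+\be_2),\qquad |u_1|=|u_2|=1 .$$
Its flux is the function $\theta$, defined modulo $2\pi$, such that $SVS^*V^*=e^{i\theta}$. On $\Z^2$ the flux determines the field up to a gauge transformation. On $\bT_L$ the total flux belongs to $2\pi\Z$, and two holonomies remain free. With $T$ as in \eqref{T}, the energy of $N$ fermions on $\bT_L$ is
\begin{equation}
\boxed{\ \E_N(S,V)=\min\big\{\Tr(TP)\ :\ P=P^*=P^2,\ \Tr P=N\big\}.\ }
\end{equation}
We denote by $\E_N^{\min}$ its minimum over all fields. From now on we fix a compact set of densities
$$I\subset(0,1)\setminus\{1/2\}.$$

\subsection{The uniform Fermi sea}
We first describe the candidate minimizer.

\begin{theorem}[The uniform sea]\label{thm1}
There is $t_0>0$, depending only on $I$, with the following property. Let $\nu\in I$, $0<t\le t_0$ and $\mu=-2\cos\pi\nu$. Consider a field of constant flux $\pm2\pi\nu$, either on $\Z^2$, or on $\bT_L$ with $\nu L\in\Z$. Then $|T-\mu|\ge t/2$, and the spectral projector $P^0$ of $T$ on $(-\infty,\mu)$ has trace per site equal to $\nu$.
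\end{theorem}

This is a familiar property of Harper's operator. We prove it in Section \ref{pf1} because the proof produces the operator $E$. By St\v reda's formula \cite{Str}, $P^0$ is an insulator with Hall conductance $\pm1$.

\subsection{The optimal flux}
We measure the distance to the two uniform configurations by
$$\cD(\theta)=\sum_{z\in\bT_L}\Big(\min_\pm\big|e^{i\theta(z)}-e^{\pm2\pi i\nu}\big|^2+\sum_{l=1,2}\big|e^{i\theta(z+\be_l)}-e^{i\theta(z)}\big|^2\Big).$$
The second term detects the walls between regions of opposite flux.

\begin{theorem}[Optimal flux and stability]\label{thm2}
There are $t_0,c>0$, depending only on $I$, with the following property. Let $0<t\le t_0$ and $L\ge t^{-8}$, and let $N$ be a multiple of $L$ such that $\nu=N/L^2\in I$. Then every field on $\bT_L$ satisfies
\begin{equation}\label{main}
\boxed{\ \E_N(S,V)\ge\E_N^{\min}+c\,t^2\,\cD(\theta).\ }
\end{equation}
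In particular, every minimizer has $\theta\equiv2\pi\nu$ or $\theta\equiv-2\pi\nu$.
\end{theorem}

Section \ref{pf2} is devoted to the proof. For instance, when $t$ is small and $L$ is a large multiple of $4$, the optimal flux of the quarter-filled band is $\pm\pi/2$.

\begin{remark}
The threshold $t_0$ does not depend on the denominator of $\nu$. The condition that $L$ divides $N$ says exactly that the uniform field on $\bT_L$ is translation-invariant up to a gauge transformation. Exchanging the two axes gives the same minimizers for $t\ge1/t_0$.
\end{remark}

\subsection{Thermodynamic limit}
No arithmetic condition survives in infinite volume.

\begin{theorem}[Thermodynamic limit]\label{thm3}
There is $t_0>0$, depending only on $I$, such that for $0<t\le t_0$, $\nu\in I$ and $N_L/L^2\to\nu$,
$$\lim_{L\to\infty}L^{-2}\,\E^{\min}_{N_L}=\av{\delta_0,TP^0\delta_0},$$
where the right side is computed on $\Z^2$ with constant flux $2\pi\nu$. If a sequence of fields has energy $\E_{N_L}^{\min}+o(L^2)$, then its fluxes satisfy $\cD(\theta_L)=o(L^2)$. Both statements also hold with open boundary conditions.
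\end{theorem}

We deduce this from Theorem \ref{thm2} in Section \ref{pf3}. Together with \cite{Lieb}, it settles the conjecture for weakly coupled chains at every density.

\section{Proofs}\label{proofs}
\subsection{Preliminaries}
\subsubsection*{Notations}
The map $(S,V)\mapsto(-S,-V)$ preserves the flux and changes the sign of $T$. Since $\Tr T=0$, it exchanges the densities $\nu$ and $1-\nu$. We may thus assume $I\subset(0,1/2)$.

The constants $c,C>0$ depend only on $I$, and $t$ is small. Unless stated otherwise, $o(1)$ refers to $t\to0$ and is uniform in $\nu$, in $L$ and in the field. We write $A\preceq B$ for $A\le C|\log t|^CB$, and we set
$$\eps=\exp\big(-\sqrt{|\log t|}\big),\qquad\Lambda=t/\eps .$$
Thus $\eps$ is smaller than every negative power of $|\log t|$ and larger than every positive power of $t$. Let $k=\pi\nu$ and $Q=2k\in(0,\pi)$. For $p$ on the circle, define
$$h(p)=2\cos k-2\cos p,\qquad\omega_m=\sqrt{h^2+m^2},\qquad\omega=\omega_t,\qquad\Omega=\omega_\Lambda,\qquad s=h/\omega .$$
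Writing $S=e^{ip}$, we have
$$H:=T-\mu=h+tY,\qquad Y=-(V+V^*).$$
We shall use the identities
\begin{equation}\label{trig}
\begin{aligned}
h(p+q/2)+h(p-q/2)&=4\cos k-4\cos p\,\cos(q/2),\\
h(p+q/2)-h(p-q/2)&=4\sin p\,\sin(q/2).
\end{aligned}
\end{equation}
For $q=Q$, and with distances measured on the circle, they give
\begin{equation}\label{nest}
|h(p)|+|h(p+Q)|\ge c|p+k|,\qquad 0\le h(p)+h(p+Q)\le C|p+k|^2 .
\end{equation}
Finally, we fix an even function $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$.

\subsubsection*{An algebra of paths}
Consider the group generated by three letters $S,V,\Sigma$, with the single relation $\Sigma^2=1$. For a reduced word $g$, let $x(g)$ and $n(g)$ be the total exponents of $S$ and $V$. We call $g$ \emph{closed} if both vanish. The length $|g|$ is computed by giving weight $t$ to $S^{\pm1}$ and weight $1$ to the other letters. For $a=\sum_ga_g\,g$ we put
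$$\|a\|=\sum_g(1+|g|)^5|a_g|,\qquad [a]=\sup_{y\in\Z}\ \sum_{x(g)=y}(1+|g|)^5|a_g| .$$
The elements with $\|a\|<\infty$ form a Banach $*$-algebra $\A$, with $g^*=g^{-1}$. The second norm is the one which controls traces. It satisfies
$$[ab]\le\min\big(\|a\|\,[b],\ [a]\,\|b\|\big).$$
Smooth functions of $p$ belong to $\A$ through their Fourier series, and so $H\in\A$. We write $\{a,b\}=ab+ba$. An element is \emph{even} if it is invariant under the automorphism $(S,V,\Sigma)\mapsto(S^{-1},V,-\Sigma)$.

A \emph{realization} is a choice of unitary operators $S,V,\Sigma$ with $\Sigma^2=1$. It turns $a\in\A$ into an operator with $\|a\|_{\rm op}\le\|a\|$. We call it \emph{uniform} if $\Sigma=\pm1$ and $SV=e^{\pm iQ}VS$, with the same sign.

\begin{lemma}\label{lem1}
For $m\in\{t,\Lambda\}$, the map $\I_ma=\int_0^\infty e^{-r\omega_m}a\,e^{-r\omega_m}dr$ is the inverse of $\{\omega_m,\cdot\}$ on $\A$, and
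$$\|\I_ma\|\preceq\|a\|/m,\qquad[\I_ma]\preceq\|a\| .$$
The maps $a\mapsto h\,\I_ma=\I_m(ha)$ and $a\mapsto(\I_ma)h=\I_m(ah)$ have norm $\preceq1$, both for $\|\cdot\|$ and for $[\,\cdot\,]$. Moreover $\|\omega\|+\|s\|\preceq1$ and $[t^2\omega^{-2}]\preceq t$.
\end{lemma}

\begin{proof}
Suppose that $|f^{(j)}|\le F\,\omega^{-j}$ for $0\le j\le7$, where $F$ is a function. Cut $f$ smoothly into $O(|\log t|)$ pieces on which $\omega$ is comparable to a dyadic number $\delta\ge t$. The zeros of $h$ are simple, so such a piece lives on a set of measure at most $C\delta$. Its $y$th Fourier coefficient is bounded by $C\delta(1+\delta|y|)^{-7}$ times the supremum of $F$ on this set. Hence
$$\|f\|\preceq\sup F,\qquad[f]\preceq\sup(\omega F).$$
Since $|\omega_m^{(j)}|\le C\omega_m^{1-j}$, this gives the last assertion of the lemma. It also applies to $e^{-r\omega_m}$ with $F=Ce^{-r\omega_m/2}$, and to $he^{-r\omega_m}$ with $F=C\omega e^{-r\omega_m/2}$. We obtain
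$$\|e^{-r\omega_m}\|\preceq e^{-rm/2},\qquad[e^{-r\omega_m}]+\|he^{-r\omega_m}\|\preceq(1+r)^{-1}.$$
The other assertions follow by integration over $r$.
\end{proof}

We abbreviate $\I=\I_t$ and introduce the even self-adjoint elements
\begin{equation}\label{K1}
X=t\,\I_\Lambda Y,\qquad K_1=\{h,X\},\qquad\text{for which}\quad\|X\|\preceq\eps,\quad\|K_1\|\preceq t .
\end{equation}
Here $K_1$ is the first variation of $\sqrt{h^2+\Lambda^2}$ in the direction $tY$. Our first guess for $|H|$ will be $\omega+K_1$.

\begin{lemma}\label{lem2}
Let $K_2=K_2^*\in\A$ with $\|K_2\|\le\eps t$. Put $K=K_1+K_2$ and $E=\omega+K$. Then $E\ge\omega/2$ in every realization. The map $\{E,\cdot\}$ has an inverse $\I_E$ on $\A$, and
$$\|\I_Ea\|\preceq\|\I a\|,\qquad\|(\I_E-\I)a\|\preceq\eps\|a\|/t,\qquad[(\I_E-\I)a]\preceq\eps\|a\| .$$
\end{lemma}

\begin{proof}
We have $\omega^{-1/2}|h|e^{-r\Omega}\le r^{-1/2}$ and $\omega^{-1/2}e^{-r\Omega}\le t^{-1/2}e^{-r\Lambda}$. Therefore
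$$\|\omega^{-1/2}hX\omega^{-1/2}\|_{\rm op}\le2t^{1/2}\int_0^\infty r^{-1/2}e^{-r\Lambda}dr\le C\sqrt\eps ,$$
which proves $E\ge\omega/2$.

Let $\K=\{K,\cdot\}$. In each of the four terms of $\I\{hX+Xh,\I a\}$, the factor $h$ is adjacent to one of the two maps $\I$. By Lemma \ref{lem1} this pair has norm $\preceq1$, while $X$ contributes a factor $\preceq\eps$. For the term with $K_2$ we use $\|K_2\|\le\eps t$. This yields
$$\|\I\K\I a\|\preceq\eps\|a\|/t,\qquad[\I\K\I a]\preceq\eps\|a\| .$$
Since $\|K\|\preceq t$, the maps $\K\I$ and $\I\K$ have norm $\preceq1$ on $\A$, and their squares have norm $\preceq\eps$. So $1+\K\I$ and $1+\I\K$ have inverses of norm $\preceq1$. We conclude from
$$\I_E=(1+\I\K)^{-1}\I=\I-\I\K\I(1+\K\I)^{-1}.\qedhere$$
\end{proof}

\subsubsection*{A one-body inequality}
In this paragraph, a prime on $h,s,\omega,\Omega$ means evaluation at $p'=p+q$, and a dot denotes a derivative. Define
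\begin{equation}\label{chi}
b(p',p)=1-\frac{(s+s')(h+h')}{2(\Omega+\Omega')},\qquad\chi(q)=\int_{-\pi}^\pi\frac{b(p+q,p)^2}{\omega+\omega'}\,\frac{dp}{2\pi}.
\end{equation}
Since $s+s'$ and $h+h'$ have the same sign, $0\le b\le1$. For $q\in[-\pi,\pi]$ we write $x=(|q|-Q)/t$ and set
$$d(q)=\min(1,|x|),\qquad\varphi(q)=x\,\zeta(x).$$

\begin{lemma}\label{lem3}
There is a real number $\alpha$ with $|\alpha|\preceq\eps$ such that, for all $q$,
$$\chi(q)\le\chi(Q)+\alpha\,\varphi(q)-c\,d(q)^2 .$$
\end{lemma}

\begin{proof}
The function $\chi$ is even, so we take $q\in[0,\pi]$. Put $v=2\sin k$. Write $\chi=\chi_0-\chi_1$, where $\chi_0$ has integrand $(\omega+\omega')^{-1}$ and $\chi_1$ has the non-negative integrand
\begin{equation}\label{chi1}
\frac{1-b^2}{\omega+\omega'}=(1+b)\cdot\frac{s+s'}2\cdot\frac{h+h'}{\omega+\omega'}\cdot\frac1{\Omega+\Omega'} .
\end{equation}
For $q=Q$ this is bounded, by \eqref{nest}. Also $\omega+\omega'\le2t+2v|p+k|+C|p+k|^2$, by \eqref{trig}. Hence
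\begin{equation}\label{chiQ}
\chi(Q)\ge(2\pi v)^{-1}|\log t|-C .
\end{equation}
We distinguish three ranges for $r=|q-Q|$, using a small constant $\delta$ and a large constant $R$.

\emph{(a) $Rt\le r\le\delta$.} We use $\omega+\omega'\ge\max(|h+h'|,|h-h'|)$ and the centered variable $p$ of \eqref{trig}. Then $|h+h'|\ge cr$ for $|p|\le r$, and $|h+h'|\ge c$ for $|p|\ge\pi/2$. In between, we use $|h-h'|=4|\sin p|\sin(q/2)$. This gives $\chi(q)\le\chi_0(q)\le(2\pi v)^{-1}|\log r|+C$. By \eqref{chiQ}, we can fix $R\ge1$ so that $\chi(q)\le\chi(Q)-1$ in this range.

\emph{(b) $r\ge\delta$.} The set where $hh'\le0$ contributes $O(1)$ to $\chi$. Indeed, for small $q$ it has measure at most $2q$, and $|h-h'|\ge cq$ on it. For the other values of $q$, we have $|h|+|h'|\ge c$. On the set where $hh'>0$,
$$b\le\Big(1-\frac{|s|+|s'|}2\Big)+\Big(1-\frac{|h|+|h'|}{\Omega+\Omega'}\Big)\le C\Big(\frac\Lambda\Omega+\frac\Lambda{\Omega'}\Big).$$
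Its contribution is at most $C\int\Lambda(\Omega\omega)^{-1}dp\le C\log(\Lambda/t)=C\sqrt{|\log t|}$. So again $\chi(q)\le\chi(Q)-1$.

\emph{(c) $r\le Rt$.} Let $F(x)=\chi(Q+tx)$ for $|x|\le R$, and let $\alpha=\dot F(0)$. The $j$th derivative of \eqref{chi1} in $q$ is bounded by $C\Lambda^{-1}(\omega')^{-j}$. Hence $t|\dot\chi_1|+t^2|\ddot\chi_1|\preceq\eps$. For $\chi_0$, the substitution $p\to-p-Q$ gives
$$\dot\chi_0(Q)=-\frac12\int\frac{\dot\omega(p+Q)-\dot\omega(p)}{(\omega+\omega')^2}\,\frac{dp}{2\pi}.$$
The numerator equals $s'(\dot h+\dot h')-(s+s')\dot h$. We have $|\dot h+\dot h'|\le C|p+k|$ and $|s+s'|\le4|h+h'|/(\omega+\omega')$. By \eqref{nest}, the numerator is $O(\omega+\omega')$. Thus $|\dot\chi_0(Q)|\le C|\log t|$, and $|\alpha|\preceq\eps$.

Next, substitute $p=-k+ty$ in $t^2\ddot\chi_0(Q+tx)$. By \eqref{nest} and $|\dot\omega|+t|\ddot\omega|\le C$, the integrand in $y$ is bounded by $C(1+|y|)^{-2}$. It converges locally uniformly as $t\to0$. With $\varpi(y)=\sqrt{1+v^2y^2}$, we find that $\ddot F-\ddot F_0\to0$ uniformly for $|x|\le R$ and $\nu\in I$, where
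\begin{align*}
F_0(x)&=\int_{\mathbb R}\Big(\frac1{\varpi(y)+\varpi(y+x)}-\frac1{4\varpi(y)}-\frac1{4\varpi(y+x)}\Big)\frac{dy}{2\pi}\\
&=-\int_{\mathbb R}\frac{(\varpi(y)-\varpi(y+x))^2}{\varpi(y)\,\varpi(y+x)\,(\varpi(y)+\varpi(y+x))}\,\frac{dy}{8\pi}.
\end{align*}
The two subtracted terms do not contribute to $\ddot F_0$. The second line shows that $F_0(0)=\dot F_0(0)=0$ and that $F_0(x)\le-cx^2$ for $|x|\le R$. Therefore $F(x)\le F(0)+\alpha x-cx^2/2$ for small $t$. Since $|\alpha x-\alpha x\zeta(x)|\le o(1)x^2$, the lemma follows.
\end{proof}

\subsubsection*{Traces in an almost uniform field}
On $\Z^2$ with constant flux $q$ and $\Sigma=1$, every word can be written as
\begin{equation}\label{normal}
g=e^{iqA(g)}V^{n(g)}S^{x(g)},\qquad A(g)\in\Z,\quad|A(g)|\le|g|^2/t .
\end{equation}
The trace per site is then $\tau_q(a)=\sum_{g\text{ closed}}a_ge^{iqA(g)}$. We denote by $\dot\tau(a)$ its derivative at $q=Q$, so that $|\dot\tau(a)|\le[a]/t$.

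Now take any field on $\bT_L$ and any function $\sigma:\bT_L\to\{\pm1\}$, and let $\Sigma$ be multiplication by $\sigma$. We write $\av{\cdot}$ for the average over $\bT_L$, and $\tr=L^{-2}\Tr$. Extending $u_1,u_2,\sigma$ periodically gives a second realization, on $\ell^2(\Z^2)$. Its trace per site is denoted by $\tau$, and it sees only closed words. The word $W_y=S^yVS^{-y}V^{-1}$ acts as multiplication by a function of modulus one, with
$$W_1=e^{i\theta},\qquad W_{y+y'}(z)=W_y(z)\,W_{y'}(z+y\be_1).$$
With $\xi=\lceil1/t\rceil$, we define the \emph{density of defects}
\begin{equation}\label{Delta}
\Delta=\max_{|y|\le\xi}\big\langle|W_y-e^{i\sigma Qy}|^2+\mathbf 1_{\sigma(\cdot+y\be_1)\ne\sigma}\big\rangle+\big\langle\mathbf 1_{\sigma(\cdot+\be_2)\ne\sigma}\big\rangle .
\end{equation}
The case $y=1$ shows that $\cD(\theta)\le CL^2\Delta$.

\begin{lemma}\label{lem4}
(i) There is a real number $j$, depending on the field and on $\sigma$, such that for all even $a\in\A$,
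$$|\tau(a)-\tau_Q(a)-j\,\dot\tau(a)|\le C\,[a]\,\Delta .$$
(ii) Let $L\ge t^{-8}$ and $\nu L\in\Z$. There is a uniform realization given by a field $(S_0,V_0)$ on $\bT_L$, with normalized trace $\tr_0$, such that for all even $a\in\A$,
$$\big|\tr(a)-\tr_0(a)-\tau(a)+\tau_Q(a)\big|\le Ct^3\|a\|\,\Delta .$$
\end{lemma}

\begin{proof}
\emph{(i)} The signs at $z$ and $z+(y,n)$ differ on a set of density at most $(1+t|y|+|n|)\Delta$. Put $w_y=W_ye^{-i\sigma Qy}$. Then $w_{y+y'}(z)=w_y(z)w_{y'}(z+y\be_1)$ wherever $\sigma(z)=\sigma(z+y\be_1)$. For numbers of modulus one we have
\begin{equation}\label{prod}
\Big|\prod_lc_l-1-\sum_l(c_l-1)\Big|\le\Big(\sum_l|c_l-1|\Big)^2 .
\end{equation}
Define
$$J_\pm(y)=\av{\mathbf 1_{\sigma=\pm1}(w_y-1)},\qquad j_\pm=\xi^{-1}\operatorname{Im}J_\pm(\xi),\qquad\tilde J_\pm(y)=J_\pm(y)-iyj_\pm .$$
By the facts above, $|\tilde J_\pm(y+y')-\tilde J_\pm(y)-\tilde J_\pm(y')|\le C\Delta$ for $|y|,|y'|\le\xi$. Also $\tilde J_\pm(0)=0$, and $|\tilde J_\pm(\xi)|\le\Delta$ because $\operatorname{Re}(1-w_\xi)=|w_\xi-1|^2/2$.

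We now use the doubling argument of Hyers \cite{Hy}. Let $y_0$ maximize $|\tilde J_\pm|$ on $[0,\xi]$. One of $2y_0$ and $2y_0-\xi$ lies in $[0,\xi]$, so $2|\tilde J_\pm(y_0)|\le|\tilde J_\pm(y_0)|+C\Delta$. Hence $|\tilde J_\pm|\le C\Delta$ on $[0,\xi]$, and then on $[-\xi,0]$ by taking $y'=-y$. Cutting an arbitrary $y$ into at most $1+t|y|$ pieces of length at most $\xi$, we obtain from \eqref{prod}
\begin{equation}\label{J}
\av{|w_y-1|^2}+|J_\pm(y)-iyj_\pm|\le C(1+t|y|)^2\Delta .
\end{equation}

Let $g$ be a closed word with $m$ letters $\Sigma$. On $\Z^2$ we may use a gauge in which $u_1=1$, so that $W_y(z)=u_2(z+y\be_1)\overline{u_2(z)}$. The path of $g$ crosses each row of plaquettes equally often in both directions. Pairing these crossings, we see that $g$ is multiplication by
$$\prod_{l=1}^m\sigma(z+z'_l)\ \prod_lW_{y_l}(z+z_l),\qquad\text{with}\quad\sum_ly_l=A(g).$$
There are at most $|g|$ factors, the points $z_l,z_l'$ lie on the path, and $t|y_l|\le|g|$. Outside a set of density $C(1+|g|)^2\Delta$, the signs at all these points equal $\sigma(z)$. There the product is $\sigma^me^{i\sigma QA(g)}\prod_lw_{y_l}(z+z_l)$. By \eqref{prod} and \eqref{J},
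$$\tau(g)=\sum_\pm(\pm1)^me^{\pm iQA(g)}\big(\av{\mathbf 1_{\sigma=\pm1}}+iA(g)j_\pm\big)+O\big((1+|g|)^4\Delta\big).$$
If $a$ is even, then $\sum_{g\text{ closed}}a_g(-1)^me^{-iqA(g)}=\tau_q(a)$ for all $q$. Summing over $g$ gives (i), with $j=j_+-j_-$.

\emph{(ii)} The closed words contribute exactly $\tau(a)-\tau_Q(a)$ to $\tr(a)-\tr_0(a)$. The only other words with a non-zero trace wind around the torus. Let $g$ be such a word, and let $\ell\ge L$ be its number of letters $S^{\pm1},V^{\pm1}$. We claim that, for a suitable $(S_0,V_0)$ independent of $g$,
\begin{equation}\label{wind}
|\tr(g)-\tr_0(g)|\le C\ell^4\Delta .
\end{equation}
This implies (ii), since $\ell^4\le\ell^5/L\le t^3|g|^5$.

If $\Delta\ge L^{-4}$, any uniform field will do, for instance $u_1=1$, $u_2(z)=e^{iQz\cdot\be_1}$. If $\Delta<L^{-4}$, then $\sigma$ is constant. The function $\beta=\theta-\sigma Q$, taken with values in $(-\pi,\pi]$, satisfies $\av{\beta^2}\le\pi^2\Delta/4$. Its sum over $\bT_L$ is a multiple of $2\pi$ of modulus less than $\pi/2$, so it vanishes. By Fourier series, $\beta$ is then the discrete curl of a real vector field $(A_1,A_2)$ with $\av{A_l}=0$ and $\av{A_l^2}\le CL^2\Delta$.

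The field $S_0=e^{-iA_1}S$, $V_0=e^{-iA_2}V$ has flux $\sigma Q$. As $QL\in2\pi\Z$, the diagonal operators $S_0^L$ and $V_0^L$ commute with $S_0$ and $V_0$, so they are scalars. Hence $g$ is a scalar in this realization, and $\tr(g)=\tr_0(g)\av{e^{if}}$, where $f$ is a signed sum of $\ell$ translates of $A_1$ and $A_2$. Since $\av f=0$, we get $|\av{e^{if}}-1|\le\av{f^2}/2\le C\ell^2L^2\Delta$. This proves \eqref{wind}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{pf1}
We shall find an even $K_2$ as in Lemma \ref{lem2} such that
\begin{equation}\label{exact}
\boxed{\ E=\omega+K_1+K_2\ \text{ equals }|H|\text{ in every uniform realization.}\ }
\end{equation}

\step{1}{The error of the first guess}
Let $E_1=\omega+K_1$, and consider a uniform realization of flux $+Q$. There $f(p)V=Vf(p+Q)$. In this step an integer index $n$ on $h,\omega,\Omega$ means evaluation at $p+nQ$. For $|n-n'|=1$ we put $\kappa_{n,n'}=(h_n+h_{n'})/(\Omega_n+\Omega_{n'})$. Then $K_1=-t(V\kappa_{0,1}+V^{-1}\kappa_{0,-1})$. Expanding the squares gives
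$$\I(H^2-E_1^2)=\sum_{|n|\le2}V^nf_n(p),$$
where $f_{-n}(p)=f_n(-p)$ and
$$f_0=t^2\,\frac{1-\kappa_{0,1}^2-\kappa_{0,-1}^2}{2\omega_0},\quad f_1=-t\,\kappa_{0,1}\frac{\Omega_0-\omega_0+\Omega_1-\omega_1}{\omega_0+\omega_1},\quad f_2=t^2\,\frac{1-\kappa_{0,1}\kappa_{1,2}}{\omega_0+\omega_2}.$$
We claim that $|f_n|\le Ct\Lambda$. The following three facts come from \eqref{nest}.
\begin{enumerate}
\item $0\le\kappa_{n,n'}\le C(\omega_n+\omega_{n'})$.
\item $|h_{n-1}|+|h_n|+|h_{n+1}|\ge c$.
\item If $|h_{n'}|\ge c$, then $0\le1-\kappa_{n,n'}\le C\Omega_n$. This is clear if $|h_n|\ge c$. Otherwise $h_{n'}>0$, and then $\Omega_{n'}-h_{n'}\le\Lambda\le\Omega_n$.
\end{enumerate}
The bound on $f_1$ follows from the first fact and $0\le\Omega-\omega\le\Lambda$. For $f_0$ and $f_2$, only the case of a small denominator needs an argument. If $p$ is close to $-k$, then $\omega_1\le C\omega_0$ and $|h_{-1}|\ge c$, so the numerator of the fraction in $f_0$ is $O(\Omega_0)$. The case of $p$ close to $k$ is symmetric. If $\omega_0+\omega_2$ is small, then $|h_1|\ge c$, so the numerator of the fraction in $f_2$ is $O(\Omega_0+\Omega_2)$. Since $\Omega/\omega\le\Lambda/t$, the claim is proved.

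The functions $f_n$ are analytic in a strip $|\operatorname{Im}p|\le ct$, where all the denominators have real part at least $t/2$. So their Fourier coefficients are bounded by $Ct^{-C}e^{-ct|y|}$. Those with $|y|\ge t^{-1}|\log t|^2$ contribute less than any power of $t$ to $\|f_n\|$. For the others we use the Cauchy-Schwarz inequality and Parseval's identity. We obtain $\|f_n\|\preceq t^{-1/2}\,t\Lambda$.

\step{2}{The exact square root}
Let $Z$ be the self-adjoint part of
$$\sum_\pm\frac{1\pm\Sigma}2\sum_{|n|\le2}V^nf_n(\pm p).$$
It is even, and $\|Z\|\preceq t^{3/2}/\eps$. By Step 1 and reflection, $\{\omega,Z\}=H^2-E_1^2$ in the uniform realizations of both signs. Consider the map
$$K_2\longmapsto\I_{E_1}\big(\{\omega,Z\}-K_2^2\big)$$
on the even self-adjoint elements with $\|K_2\|\le\eps t$. By Lemmas \ref{lem1} and \ref{lem2}, its values have norm $\preceq t^{3/2}/\eps+\eps^2t$, and its Lipschitz constant is $\preceq\eps$. It therefore has a fixed point. For $E=E_1+K_2$ we get $E^2=E_1^2+\{\omega,Z\}$ in $\A$. In a uniform realization this reads $E^2=H^2$. Since $E$ is positive, \eqref{exact} follows.

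\step{3}{Gap and density}
By \eqref{exact} and Lemma \ref{lem2}, $|H|\ge t/2$ in the uniform realizations, for all small $t$. Hence $\sgn H$ is norm-continuous in $t$. A trace is constant along continuous paths of projectors, so $\tau_Q(\sgn H)$ does not depend on $t$. As $t\to0$, the density of states converges weakly to that of $h$, which has no atom. Thus
$$\tau_Q(\sgn H)=\int_{-\pi}^\pi\sgn h(p)\,\frac{dp}{2\pi}=1-2\nu .$$
The flux $-Q$ is obtained by complex conjugation. On $\bT_L$, multiply $S$ and $V$ by two constant phases. The gap stays open, so $\tr(\sgn H)$ does not depend on these phases. By the Bloch decomposition, its average over them is the value $1-2\nu$ found on $\Z^2$. \qed

\subsection{Proof of Theorem \ref{thm2}}\label{pf2}
We keep the element $E=\omega+K$ of \eqref{exact}. The sea which follows the field is
$$G=2\,\I_EH=s+2\,\I_EB,\qquad B=H-\tfrac12\{E,s\}=tY-\tfrac12\{K,s\}.$$
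By Lemmas \ref{lem1} and \ref{lem2},
\begin{equation}\label{Gbounds}
\|B\|\preceq t,\qquad\|G\|\preceq1,\qquad[G-s]\preceq t .
\end{equation}
We attach to $G$ three even self-adjoint elements,
$$\Psi=\tfrac12E+\tfrac14\{H,G\},\qquad\cN=\tfrac32G-\tfrac12G^3,\qquad M=G^2-1 .$$
They represent its energy, its density, and its failure to come from a projector. The polynomial in $\cN$ is that of McWeeny \cite{McW}. In a uniform realization, $G=\cN=\sgn H$, $\Psi=|H|$ and $M=0$.

Fix a field on $\bT_L$. Let $P$ be a minimizer for $\E_N(S,V)$ and put $\Gamma=1-2P$, so that $\Gamma^2=1$ and $\tr\Gamma=1-2\nu$. The function $\sigma$ will be chosen in Step 2.

\step{1}{The energy relative to $G$}
We have $G=2\int_0^\infty e^{-rE}He^{-rE}dr$ and $\pm H\le3\omega\le6E$. Hence $\|G\|_{\rm op}\le6$. Let $R=G-\Gamma$. Expanding $R^2$ and using $\{E,G\}=2H$, we obtain \eqref{rel} in the form
$$\tr(H\Gamma)=\tr\Psi-\tfrac12\tr(ER^2)\le\tr\Psi-\tfrac t4\tr R^2 .$$
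Next, $M=GR+R\Gamma$ and $\tr\cN=\tr\Gamma-\frac32\tr(\Gamma R^2)-\frac12\tr R^3$. These identities give
$$\tr M^2\le49\tr R^2,\qquad|\tr\cN-\tr\Gamma|\le5\tr R^2 .$$
Consequently, for every real $\lambda$ with $|\lambda|\le t/40$,
\begin{equation}\label{Phi}
\tr(H\Gamma)-\lambda(1-2\nu)\le\tr\Phi,\qquad\Phi:=\Psi-\lambda\cN-\frac t{400}M^2 .
\end{equation}
By Theorem \ref{thm1}, this is an equality in the uniform realizations. In Steps 2--5 we work on $\Z^2$ and estimate $\tau(\Phi)$.

\step{2}{Choice of the signs}
Take the gauge $u_1=1$ on $\Z^2$, and write $u=u_2$. The sequence $\av{W_y}$ is positive definite, so $\av{W_y}=\int e^{iqy}d\rho(q)$ for a probability measure $\rho$ on the circle. For a smooth $f=\sum_yf_ye^{iqy}$, the function $u_f=\sum_yf_y\,u(\cdot+y\be_1)$ has periodic modulus, and $\av{|u_f|^2}=\int|f|^2d\rho$.

Let $u^\pm$ correspond to $f(q)=\zeta((q\mp Q)/t)$. Then $|u^\pm|\le C$. We set $\sigma=1$ where $|u^+|\ge|u^-|$ and $\sigma=-1$ elsewhere. We also put
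$$\Delta_1=\int d(q)^2\,d\rho(q),\qquad\Delta_2=\sum_\pm\big\langle|u^\mp\,u^\pm(\cdot+\be_2)|^2\big\rangle,$$
and we claim that
\begin{equation}\label{D12}
\Delta\le C(\Delta_1+\Delta_2).
\end{equation}

Let $|y|\le\xi$. The functions $r=u-u^+-u^-$ and $r_y^\pm=u^\pm(\cdot+y\be_1)-e^{\pm iQy}u^\pm$ have mean square at most $C\Delta_1$. Call a site good if $|r|\le1/2$ there. The other sites have density at most $C\Delta_1$, and $\max_\pm|u^\pm|\ge1/4$ at a good site. Let $m=\min_\pm|u^\pm|$.

Suppose that $z$ and $z+\be_2$ are good. Then $\sum_\pm|u^\mp(z)u^\pm(z+\be_2)|^2$ is at least $m(z)^2/16$, and it is at least $1/256$ if the two signs differ. This bounds $\av{m^2}$ and the last term of \eqref{Delta}. If $z$ is good and $\sigma(z+y\be_1)\neq\sigma(z)$, then
$$1/4\le m(z+y\be_1)+|r_y^+(z)|+|r_y^-(z)|,$$
which bounds the density of such sites. Finally,
$$|W_y-e^{i\sigma Qy}|\le|r^+_y|+|r^-_y|+2m+|r|+|r(\cdot+y\be_1)| .$$
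Together these estimates prove \eqref{D12}.

\step{3}{The energy of $G$}
For a smooth function $\beta(p',p)=\sum\beta_{y'y}e^{i(p'y'+py)}$, let $V_\beta=\sum\beta_{y'y}S^{y'}VS^y$. One checks on ex\-po\-nen\-tials that
\begin{equation}\label{Plancherel}
\tau(V_\beta^*V_{\tilde\beta})=\iint\big(\overline\beta\tilde\beta\big)(p+q,p)\,\frac{dp}{2\pi}\,d\rho(q).
\end{equation}
Since $H=\frac12\{E,s\}+B$ and $\tau(Ys)=0$, we have
$$\tau(HG)=\tau(hs)+\tau(sB)+2\tau(B\,\I_EB),\qquad\tau(sB)=-\tau(Ks^2).$$
Moreover $1-s^2=t^2\omega^{-2}$, and every word of $K_1$ has $n(g)=\pm1$. Hence
$$\tau(\Psi)=C_0+\tfrac12\tau(K_2\,t^2\omega^{-2})+\tau(B\,\I_EB),$$
where $C_0=\frac12\tau(\omega+hs)$ does not depend on the field.

Let $B_1=tY-\frac12\{K_1,s\}=-t(V_b+V_b^*)$, with $b$ as in \eqref{chi}. Then $\|B-B_1\|\preceq\eps t$. By Lemmas \ref{lem1} and \ref{lem2}, the even element
$$a_1=\tfrac12K_2\,t^2\omega^{-2}+B\,\I_EB-B_1\I B_1$$
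satisfies $[a_1]\preceq\eps t^2$. By \eqref{Plancherel}, we arrive at the exact formula
$$\tau(\Psi)=C_0+2t^2\int\chi\,d\rho+\tau(a_1).$$
The same formula holds for $\tau_Q$, with $\rho=\delta_Q$.

Let $\varphi_y$ be the Fourier coefficients of the function $\varphi$ of Lemma \ref{lem3}. The element $a_2=\sum_y\varphi_yW_y$ is even, with $\|a_2\|\le C$, $\tau(a_2)=\int\varphi\,d\rho$ and $\tau_Q(a_2)=0$. So $a=a_1+2t^2\alpha\,a_2$ satisfies $[a]\preceq\eps t^2$, and Lemma \ref{lem3} gives
$$\tau(\Psi)-\tau_Q(\Psi)\le\operatorname{Re}\big(\tau(a)-\tau_Q(a)\big)-ct^2\Delta_1 .$$
We now choose the chemical potential $\lambda=-\pi\operatorname{Re}\dot\tau(a)$. It is admissible in Step 1, because $|\lambda|\preceq\eps t$. By Lemma \ref{lem4}(i),
\begin{equation}\label{energy}
\tau(\Psi)-\tau_Q(\Psi)\le-\frac{\lambda j}\pi-ct^2\Delta_1+o(1)\,t^2\Delta .
\end{equation}

\step{4}{The density of $G$}
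We claim that $\dot\tau(\cN)=-1/\pi$. Keep $t$ and the elements $E,G,H$ of $\A$ fixed, realize them with constant flux $q$ and $\Sigma=1$, and let $q\to Q$. Both $M$ and $\{H,G\}-2E$ vanish for $q=Q$. The operators $V^nS^x$ are orthonormal for $\tau_Q$, so in the expansion \eqref{normal} each of their coefficients vanishes at $q=Q$. It follows that both elements have operator norm $O(q-Q)$. Therefore
$$\tau_q(\cN)=\tau_q(\sgn G)+O\big((q-Q)^2\big),$$
and $\{H,G\}\ge t/2$ for $q$ close to $Q$.

For $0\le r\le1$, the anticommutator of $(1-r)H+rG$ with $G$ is thus bounded below by a positive constant. So $(1-r)H+rG$ is invertible, and $\tau_q(\sgn G)=\tau_q(\sgn H)$. Now apply Theorem \ref{thm1}, on a compact neighbourhood of $I$, at the density $q/2\pi$. Its Fermi level is within $O(q-Q)$ of $\mu$, so $\mu$ lies in the same gap and $\tau_q(\sgn H)=1-q/\pi$. The claim follows.

The trace of $\frac32s-\frac12s^3$ does not depend on the field, and $[\cN-\frac32s+\frac12s^3]\preceq t$ by \eqref{Gbounds}. Lemma \ref{lem4}(i) gives $|\tau(\cN)-\tau_Q(\cN)+j/\pi|\preceq t\Delta$. When we combine this with \eqref{energy}, the terms containing $j$ cancel:
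\begin{equation}\label{grand}
\tau(\Psi-\lambda\cN)-\tau_Q(\Psi-\lambda\cN)\le-ct^2\Delta_1+o(1)\,t^2\Delta .
\end{equation}

\step{5}{Neighbouring rows choose the same sign}
We prove that
\begin{equation}\label{align}
t\Delta_2\le C\tau(M^2)+Ct\Delta_1+o(1)\,t\Delta .
\end{equation}
We write $\|a\|_2^2=\tau(a^*a)$. Let $\gamma(p',p)=2t/(\omega(p')+\omega(p))$, so that $V_\gamma=2t\,\I V$ and $\|V_\gamma\|_{\rm op}\le1$. We have
$$G-(s-V_\gamma-V_\gamma^*)=2(\I_E-\I)B-\{\I K,s\}.$$
The right side has norm $\preceq\eps$ in $\A$, by Lemmas \ref{lem1} and \ref{lem2} and by \eqref{K1}. Let $M_2$ be the part of $M$ made of the words with $n(g)=2$. Then $\|M_2-V_\gamma^2\|\preceq\eps$. Different values of $n(g)$ are orthogonal for $\tau$, so $\|M_2\|_2\le\|M\|_2$. For the same reason, $M_2$ vanishes in the uniform realizations on $\Z^2$.

Choose an even smooth function $0\le\eta(p)\le1$, independent of $t$, which equals $1$ near $\pm k$ and is supported close to these two points. Since $3k\ne\pm k$ modulo $2\pi$, we may assume that $\eta$ vanishes near $\pm3k$ and that $\eta(p)\eta(p+Q)\eta(p+2Q)=0$. Put $U=\eta V_\gamma\eta$. Then $U^2=0$ in the uniform realizations. As $1-\eta$ is a smooth multiple of $h$, Lemma \ref{lem1} gives $\|U-V_\gamma\|\preceq t$.

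Let $\zeta_\pm(p)=\zeta((p\mp k)/t)$, for which $\|\zeta_\pm\|\le C$ and $[\zeta_\pm]\le Ct$. The element $a=(M_2-U^2)(\zeta_++\zeta_-)$ is even, and $[a^*a]\preceq\eps^2t$. The non-negative function $\tau_q(a^*a)$ vanishes at $q=Q$, and therefore so does its derivative. By Lemma \ref{lem4}(i), $\|a\|_2^2\le o(1)\,t\Delta$. Since $\zeta_+\zeta_-=0$, we conclude that
\begin{equation}\label{U}
\|U^2\zeta_+\|_2^2+\|U^2\zeta_-\|_2^2\le2\tau(M^2)+o(1)\,t\Delta .
\end{equation}

It remains to compute the left side. Write $a\approx a'$ if $\|a-a'\|_2^2\le Ct\Delta_1$. This relation is preserved under multiplication by operators of norm at most $C$. By \eqref{Plancherel}, we have $V_\beta\approx0$ whenever $\beta(p+q,p)$ is bounded by $C$, is $C/t$-Lipschitz in $q$, vanishes for $q=\pm Q$, and is supported in an interval of length $Ct$ in $p$.

Let $V^\pm$ be the vertical shift with coefficient $u^\pm$. It equals $V_\beta$ for $\beta(p',p)=\zeta((p'-p\mp Q)/t)$. Put $\gamma_\pm(p)=\gamma(p\pm Q,p)$. Let $0\le\tilde\zeta\le1$ be smooth, equal to $1$ for $|p-k|\le2t$ and to $0$ for $|p-k|\ge3t$, so that $V^+\zeta_-=\tilde\zeta V^+\zeta_-$. The criterion above and the properties of $\eta$ give
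$$U\zeta_-\approx V^+\gamma_+\zeta_-,\qquad U\tilde\zeta\approx V^-\gamma_-\tilde\zeta,\qquad\gamma_-V^+\zeta_-\approx V^+\gamma_+\zeta_- .$$
For the last relation we used $\gamma_-(p+Q)=\gamma_+(p)$. Applying the three relations in turn, we find
$$U^2\zeta_-\approx V^-V^+\gamma_+^2\zeta_- .$$
Now $(V^-V^+)^*V^-V^+$ is a multiplication operator, and $\gamma_+\ge c$ on the support of $\zeta_-$. Hence
$$\|V^-V^+\gamma_+^2\zeta_-\|_2^2=\big\langle|u^-u^+(\cdot+\be_2)|^2\big\rangle\int\gamma_+^4\zeta_-^2\,\frac{dp}{2\pi}\ge ct\,\big\langle|u^-u^+(\cdot+\be_2)|^2\big\rangle .$$
The same computation applies with all signs reversed. Inserting both in \eqref{U} proves \eqref{align}.

\step{6}{Conclusion}
For small $t$, the bounds \eqref{D12} and \eqref{align} give $t\Delta\le C(t\Delta_1+\tau(M^2))$. With \eqref{grand} and $\tau_Q(M^2)=0$, this shows that
$$\tau(\Phi)-\tau_Q(\Phi)\le-ct^2\Delta .$$
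We return to the torus by Lemma \ref{lem4}(ii). Since $\|\Phi\|\preceq1$, the error is $o(1)\,t^2\Delta$, and so $\tr\Phi\le\tr_0\Phi-ct^2\Delta$ with a smaller $c$. Recall that \eqref{Phi} is an equality for $(S_0,V_0)$. Therefore
$$\tr(H\Gamma)\le\tr_0|H|-ct^2\Delta .$$
Finally, $\E_N(S,V)=\mu N+\frac12L^2\big(\tr H-\tr(H\Gamma)\big)$, and $\tr H=-\mu$ for every field. We have proved that
$$\E_N(S,V)\ge\E_N(S_0,V_0)+\tfrac c2\,t^2L^2\Delta .$$
Since $\cD(\theta)\le CL^2\Delta$, this implies \eqref{main}. A minimizer has $\cD(\theta)=0$, which means that $\theta\equiv2\pi\nu$ or $\theta\equiv-2\pi\nu$. \qed

\subsection{Proof of Theorem \ref{thm3}}\label{pf3}
We use Theorems \ref{thm1} and \ref{thm2} on a compact neighbourhood of $I$. Removing the boundary bonds changes $T$ by $O(L)$ in trace norm. Adding a particle changes the energy by at most $2+2t$. Both bounds are uniform in the field. Up to errors $o(L^2)$ in the energy and in $\cD$, we may therefore work on $\bT_L$ with $N_L$ a multiple of $L$, and define $\cD$ with $\nu_L=N_L/L^2$. The statement about $\cD(\theta_L)$ is then contained in \eqref{main}.

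A minimizer has constant flux $\pm2\pi\nu_L$. For $L>n$, its $n$th moment is $\tr(T^n)=\tau_{2\pi\nu_L}(T^n)$, which converges to $\tau_Q(T^n)$. So the densities of states converge weakly. With $\mu_L=-2\cos\pi\nu_L$, Theorem \ref{thm1} gives
$$L^{-2}\E_{N_L}^{\min}=\mu_L\nu_L+\tr\min(T-\mu_L,0)\longrightarrow\mu\nu+\tau_Q\big(\min(T-\mu,0)\big)=\av{\delta_0,TP^0\delta_0}.$$
This is the first statement of the theorem. \qed

\end{document}
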